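\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introprop}[introthm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\title[Cyclic minimal models of analytic $A_\infty$-algebras]{A short proof of the cyclic minimal model theorem\\ for analytic $A_\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Garderen showed that an analytic right Calabi--Yau structure on an analytic $A_\infty$-algebra determines a cyclic analytic minimal model. We give a short proof which needs no $A_\infty$-bimodules, strong homotopy inner products, sums over trees, or units. It rests on one identity for the rotation of tensors and one majorant lemma.

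The model depends only on the class of the Calabi--Yau structure in analytic cyclic cohomology. An example of dimension $16$ shows that the class in ordinary cyclic cohomology does not suffice.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

Kontsevich and Soibelman \cite{KS09} proved that a nondegenerate cyclic cohomology class on a compact $A_\infty$-algebra gives a minimal model with a strictly invariant pairing. In dimension three such a model has a potential, which is a formal noncommutative power series. To describe moduli spaces of sheaves as analytic critical loci, as Toda does in \cite{Tod18}, one needs this series to converge. Van Garderen \cite{vG23} therefore proved a version of the theorem in which all products, morphisms and cocycles are \emph{analytic}, meaning that their $n$-th components have norm at most $C^n$. The purpose of this paper is to give a direct proof of that result.

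\subsection{Main result}

We work over a separable $\C$-algebra $\ell$, and write $\HC_\lambda^{\an,\bullet}(A)$ for the cohomology of the analytic part of Connes' complex.

\begin{introthm}[Theorem \ref{main}]\label{intro:main}
Let $A$ be an analytic $A_\infty$-algebra with a finite dimensional analytic minimal model. Every analytic right $d$-Calabi--Yau structure $\phi$ on $A$ is represented by a $d$-cyclic analytic minimal model $(\mathrm H(A)^\phi,\sigma^\phi)$. Up to cyclic analytic isomorphism, this model is determined by $[\phi]_\an\in\HC_\lambda^{\an,-d}(A)$. An analytic quasi-isomorphism $g\colon B\to A$ between two such algebras induces a cyclic analytic isomorphism
\[
(\mathrm H(B)^{g^*\phi},\sigma^{g^*\phi})\cong(\mathrm H(A)^\phi,\sigma^\phi).
\]
\end{introthm}

This is \cite[Theorem 1]{vG23} without the hypothesis that the minimal model be unital. The proof given there follows Amorim--Tu \cite{AT22}. It converts $\phi$ into a strong homotopy inner product \cite{Cho08}, using two exact sequences and a contraction of the bar complex. It then inverts this inner product in a category of analytic bimodules, and integrates a vector field. Convergence is checked through three different sums over trees.

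We use only scalar-valued multilinear forms, on which morphisms and vector fields act by precomposition. Let $\tau$ be the rotation of tensors and $N$ the sum of its powers. The symplectic form attached to $\phi$ is simply $\omega=\xi\wt\mu$, where $\xi_n=\phi_n/n$ and $\wt\mu$ is the bar differential. It satisfies $\omega N=0$, and for any such form a telescoping sum gives
\[
\omega\wt X=(\iota_X\omega)(1-\tau),\qquad
\iota_X\omega_n=-\sum_{0\le j<i<n}\omega_n\tau^{-i}(X\otimes\id)\tau^j .
\]
The number of terms does not depend on the arity of the vector field $X$. Hence $\omega\wt X=v$ can be solved for $X$ by a recursion which is dominated by a geometric series. This replaces all of the bimodule theory, and a single application of Moser's trick \cite{Mos65} then gives both existence and uniqueness.

Several ingredients are known. The kernel of $N$ is the space of commutators, whose identification with closed $2$-forms and relation to cyclic cohomology appear in \cite{KS09}; see also \cite{CL11,VdB15}. The displayed identity is Cartan's formula in that description. Vector fields of the form $[\mu,X]$ are used for uniqueness in \cite{KS09,CL11,AT22}, and Hua--Keller \cite{HK19} use a noncommutative Cauchy--Kovalevskaya theorem to run Moser's trick for analytic potentials. The simplification here is that the whole argument, including the estimates, can be carried out inside $\ker N$.

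\subsection{Analytic and formal classes}

When Theorem 1 of \cite{vG23} is restated as Theorem 4.23 of that paper, part (2) assumes only that two Calabi--Yau structures have the same class in the ordinary group $\HC_\lambda^{-d}(A)$. That version is false.

\begin{introprop}[Proposition \ref{counter}]\label{intro:counter}
There is a unital minimal analytic $A_\infty$-algebra $A$ of dimension $16$ with two analytic right $0$-Calabi--Yau structures which have the same class in $\HC^0_\lambda(A)$, but whose models are not isomorphic as cyclic analytic $A_\infty$-algebras.
\end{introprop}

The problem lies in the proof of \cite[Lemma 4.10(2)]{vG23}. A $2$-form there has a primitive which is analytic and a primitive which is a Hochschild coboundary, but it need not have one which is both. The geometric applications in \cite[\S5]{vG23} compare analytic classes, so Theorem \ref{intro:main} is the statement they require.

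\subsection{Structure of the paper}

In \S\ref{sec:alg} we fix definitions and prove the majorant lemma. In \S\ref{sec:forms} we derive the rotation identity and its consequences. In \S\ref{sec:cyc} we prove Theorem \ref{intro:main}; this proof quotes no results from the literature. In \S\ref{sec:ex}, which is not needed for the theorem, we prove Proposition \ref{intro:counter}.

\section{Analytic \texorpdfstring{$A_\infty$}{A-infinity}-algebras}\label{sec:alg}

\subsection{Sequences and majorants}

The spaces $V,W,\dots$ below are normed graded $\ell$-bimodules with finitely many nonzero degrees. We follow the Koszul sign rule, which presupposes that the parity operator is bounded. Passing to an equivalent norm, we assume $\|v\|=\|v^{\rm even}\|+\|v^{\rm odd}\|$, so that signs do not affect norms. Juxtaposition of maps denotes composition.

A \emph{sequence} $f\colon V\to W$ consists of bimodule maps $f_n\colon V[1]^{\otimes_\ell n}\to W[1]$, for $n\ge1$, of a common degree. A sequence of degree $0$ is a \emph{pre-morphism}. A \emph{form} $\xi$ on $V$ consists of linear maps $\xi_n\colon V[1]^{\otimes_\ell n}\to\C$, for $n\geq1$, of a common degree and with $\xi_n(la)=\xi_n(al)$ for $l\in\ell$. We regard both as maps out of $\bigoplus_{n\ge1}V[1]^{\otimes_\C n}$; every operation below preserves the conditions involving $\ell$. A pre-morphism $f$ and a sequence $X\colon V\to V$ extend to a coalgebra map and a coderivation
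\[
\wh f=\sum f_{n_1}\otimes\cdots\otimes f_{n_k},\qquad
\wt X=\sum\id^{\otimes i}\otimes X_k\otimes\id^{\otimes j},
\]
and pre-morphisms compose by $g\diamond f=g\wh f$.

The \emph{majorant} of a sequence or form $\xi$ is $M_\xi(z)=\sum\|\xi_n\|z^n$, where $\|\xi_n\|$ is the norm as a multilinear map. We call $\xi$ \emph{analytic} if $M_\xi$ converges near $0$, that is, if $\|\xi_n\|\le C^n$ for some $C$. Writing $\preceq$ for coefficientwise inequality, the triangle inequality gives
\begin{equation}\label{eq:maj}
M_{\xi\wh f}\preceq M_\xi(M_f),\qquad M_{\xi\wt X}\preceq M_\xi'\cdot M_X ,
\end{equation}
so both operations preserve analyticity. A \emph{family} $\xi^t$ has components which are polynomial in $t\in[0,1]$. Its majorant is formed from $\sup_t\|\xi_n^t\|$, and \eqref{eq:maj} remains true.

\begin{lem}\label{majorant}
Let $\Phi(z,y)$ be a convergent power series with nonnegative coefficients, such that $\Phi(0,0)=\partial_y\Phi(0,0)=0$. If $G\in z\,\mathbb R_{\ge0}[[z]]$ satisfies $G\preceq\Phi(z,G)$, then $G$ converges near $0$.
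\end{lem}
\begin{proof}
Choose a small $\epsilon>0$ with $\Phi(0,\epsilon)<\epsilon$, and then $r>0$ with $\Phi(r,\epsilon)\le\epsilon$. The coefficient of $z^n$ in $\Phi(z,G)$ depends only on the truncation $G_{<n}$. By induction, $G_{\le n}(r)\le\Phi(r,G_{<n}(r))\le\epsilon$ for all $n$.
\end{proof}

\begin{lem}\label{invflow}
Let $V$ and $W$ be finite dimensional.
\begin{enumerate}
\item An analytic pre-morphism $f\colon V\to W$ with $f_1$ invertible has an analytic inverse.
\item Let $Y^t\colon V\to V$ be an analytic family of degree $0$ with $Y^t_1=0$. There is an analytic family of pre-morphisms $f^t$ with $f^0=\id$, $f^t_1=\id$ and $\frac{d}{dt}\wh f^t=\wt Y^t\wh f^t$.
\end{enumerate}
\end{lem}
\begin{proof}
The equations
\[
g=f_1^{-1}(\id-f_{\ge2}\,\wh g),\qquad f^t=\id+\int_0^tY^s\wh f^s\,ds
\]
determine $g$ and $f^t$ by recursion on the arity. The first says $f\diamond g=\id$. As $\wh f$ is triangular with invertible diagonal, $g$ is a two-sided inverse. The second gives the differential equation by the Leibniz rule. By \eqref{eq:maj},
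\[
M_g\preceq\|f_1^{-1}\|\bigl(z+M_{f_{\ge2}}(M_g)\bigr),\qquad M_{f^t}\preceq z+M_{Y^t}(M_{f^t}),
\]
and Lemma \ref{majorant} applies in both cases.
\end{proof}

\subsection{Algebras, homotopies and minimal models}

An \emph{analytic $A_\infty$-algebra} is a space $A$ with an analytic sequence $\mu\colon A\to A$ of degree $1$ such that $\wt\mu^2=0$. It is \emph{minimal} if $\mu_1=0$, and \emph{compact} if its $\mu_1$-cohomology is finite dimensional. A \emph{morphism} is a pre-morphism with $\wt\mu\wh f=\wh f\wt\mu$, and it is a \emph{quasi-isomorphism} if $f_1$ is one.

Let $\Omega$ be the commutative DG algebra of piecewise smooth forms $x+y\,dt$ on $[0,1]$ with $x$ continuous, with the submultiplicative norm $\|x\|_\infty+\|x'\|_\infty+\|y\|_\infty$. Give $\Omega\otimes A$ the projective norm and the $\Omega$-multilinear extension of $\mu$, with $d\otimes\id$ added to $\mu_1$. For analytic morphisms $f,g\colon B\to A$ we write $f\sim_\an g$ if $f=\ev_0\diamond h$ and $g=\ev_1\diamond h$ for an analytic morphism $h\colon B\to\Omega\otimes A$.

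An \emph{analytic minimal model} of $A$ is a minimal analytic $A_\infty$-algebra $H$ with analytic quasi-isomorphisms $I\colon H\to A$ and $P\colon A\to H$ such that $P\diamond I=\id$ and $I\diamond P\sim_\an\id$.

\section{Forms and rotations}\label{sec:forms}

\subsection{The rotation identity}

On tensors of length $n$ put
\[
\tau(a_1\otimes\cdots\otimes a_n)=\pm\,a_2\otimes\cdots\otimes a_n\otimes a_1,\qquad N=1+\tau+\cdots+\tau^{n-1},
\]
with the Koszul sign. Let $K(V)$ be the graded space of analytic forms $\omega$ with $\omega N=0$. Such a form has $\omega_1=0$, and $\omega_2$ is skew-symmetric. For a sequence $X\colon V\to V$ we write $X\otimes\id$ for $\sum_{k\geq 1,\,j\ge0}X_k\otimes\id^{\otimes j}$, and we define $\iota_X\omega=\sum_n\iota_X\omega_n$ by
\[
\iota_X\omega_n=-\sum_{0\le j<i<n}\omega_n\tau^{-i}(X\otimes\id)\tau^j.
\]
For $\omega\in K(V)$ the first term is $\iota_X\omega_2=\omega_2(X\otimes\id)$, because $\omega_2\tau^{-1}=-\omega_2$.

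\begin{lem}\label{rotation}
For any form $\xi$ and any $\omega\in K(V)$,
\[
\xi\wt XN=\xi N(X\otimes\id)N,\qquad \omega\wt X=(\iota_X\omega)(1-\tau).
\]
\end{lem}
\begin{proof}
To apply $X$ after the first $i$ factors, one can rotate these factors to the back, apply $X$ at the front, and rotate them back. The signs agree by naturality of the Koszul symmetry. Thus
\[
\xi_n\wt X=\sum_{i=0}^{n-1}\xi_n\tau^{-i}(X\otimes\id)\tau^i .
\]
The first identity follows from $\tau^iN=N$. If $\xi=\omega$ then $\sum_i\omega_n\tau^{-i}=0$, so the final factor $\tau^i$ may be replaced by $\tau^i-1=-\sum_{j<i}\tau^j(1-\tau)$. This is the second identity.
\end{proof}

\begin{lem}[Division]\label{division}
Let $V$ be finite dimensional, and let $\omega^t$ be an analytic family in $K(V)$ such that $\omega^t_2$ is nondegenerate and independent of $t$. For every $v\in K(V)$ there is an analytic family $X^t$ of degree $|v|-|\omega^t|$ with $\omega^t\wt X^t=v$. If $v_2=0$ then $X^t_1=0$.
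\end{lem}
\begin{proof}
We drop $t$ from the notation. On tensors of length $n$ we have $\sum_{i<n}i\tau^i(1-\tau)=N-n$, and hence
\begin{equation}\label{eq:prim}
v=\gamma(1-\tau),\qquad\text{where}\quad\gamma_n=-\frac1n\sum_{i=0}^{n-1}i\,v_n\tau^i,\quad\|\gamma_n\|\le n\|v_n\|.
\end{equation}
By Lemma \ref{rotation} it is enough to solve $\iota_X\omega=\gamma$. Both sides vanish in arity $1$, and in arity $k+1$ the equation reads
\[
\omega_2(X_k\otimes\id)=\gamma_{k+1}-\sum_{n=3}^{k+1}\iota_{X_{k+2-n}}\omega_n .
\]
Now $a\mapsto\omega_2(a,-)$ is an isomorphism of $\ell$-bimodules from $V[1]$ to its dual. The equation therefore determines the bimodule map $X_k$, polynomially in $t$, from $X_1,\dots,X_{k-1}$. If $v_2=0$ it gives $X_1=0$. Let $C$ be the norm of the inverse isomorphism. Since $\iota_X\omega_n$ has fewer than $n^2$ terms,
\[
M_X\preceq C M_v'+C\Bigl(\sum_{n\ge3}n^2\|\omega_n\|z^{n-2}\Bigr)M_X .
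\]
As $M_v'(0)=\|v_1\|=0$, Lemma \ref{majorant} applies.
\end{proof}

\subsection{Cyclic cohomology}

Connes' complex of an $A_\infty$-algebra $A$ consists of the forms with $\phi\tau=\phi$. Its differential is $\bb\phi=\phi(\mu\otimes\id)N$, up to a conventional sign in each degree which we omit. A form of degree $1-d$ has cohomological degree $-d$, and our $\phi_n$ is called $\phi_{n-1}$ in \cite{vG23}. The cohomology is $\HC^\bullet_\lambda(A)$, and that of the subcomplex of analytic forms is $\HC_\lambda^{\an,\bullet}(A)$.

The pullback $f^*\phi$ along a morphism is computed by placing the inputs on a circle, cutting it at a nonempty set of gaps, applying $f$ to each arc and $\phi$ to the results, and summing over all sets of cuts. For every form $\xi$ we have
\begin{equation}\label{eq:lift}
\bb(\xi N)=\xi\wt\mu N,\qquad f^*(\xi N)=\xi\wh fN.
\end{equation}
The first equation is Lemma \ref{rotation}. Both sides of the second are the sum, over all sets of cuts with one cut marked, of $\xi(f\otimes\cdots\otimes f)$ read from the marked cut. Every analytic cyclic cochain $\phi$ equals $\xi N$ for an analytic form $\xi$, for instance $\xi_n=\phi_n/n$. So \eqref{eq:lift} shows that pullback is a functorial chain map on the analytic complexes, and that $K$ is preserved by composition with $\wt\mu$ and $\wh f$.

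\begin{lem}\label{homotopy}
If $f\sim_\an g$, then $f^*=g^*$ on $\HC_\lambda^{\an,\bullet}$.
\end{lem}
\begin{proof}
It suffices to treat $\ev_0,\ev_1\colon\Omega\otimes A\to A$. Let $\phi=\xi N$ be a cocycle with $\xi$ analytic, and let a subscript $\Omega$ denote the $\Omega$-valued multilinear extension of a form. Commutativity of $\Omega$ gives $\xi_\Omega N=\phi_\Omega$, and the Leibniz rule gives $\xi_\Omega\wt\mu=(\xi\wt\mu)_\Omega+(-1)^{|\xi|}d\,\xi_\Omega$. The form $\zeta=(-1)^{|\xi|}\int_0^1\xi_\Omega$ has $\|\zeta_n\|\le\|\xi_n\|$, and since $\xi\wt\mu N=0$,
\[
\bb(\zeta N)=\zeta\wt\mu N=\int_0^1d\,\phi_\Omega=\ev_1^*\phi-\ev_0^*\phi.\qedhere
\]
\end{proof}

\section{Cyclic structures and analytic Calabi--Yau structures}\label{sec:cyc}

\subsection{Definitions}

A \emph{$d$-cyclic structure} on a finite dimensional $A_\infty$-algebra $H$ is a nondegenerate skew-symmetric bilinear form $\sigma=\sigma_2$ of degree $2-d$ with $\sigma\wt\mu=0$. The last equation is the usual invariance condition $\sigma(\mu_n\otimes\id+\id\otimes\mu_n)=0$. A morphism $f\colon(H',\sigma')\to(H,\sigma)$ is \emph{cyclic} if $\sigma\wh f=\sigma'$, as in \cite{Kaj07}.

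An \emph{analytic right $d$-Calabi--Yau structure} on a compact analytic $A_\infty$-algebra $A$ is an analytic cyclic cocycle $\phi$ of cohomological degree $-d$ for which $\phi_1\mu_2$ is nondegenerate on $\mu_1$-cohomology. Such structures pull back along analytic quasi-isomorphisms $g$. Indeed, $\phi_1\mu_1=0$, so $(g^*\phi)_1\mu_2=\phi_1g_1\mu_2$ agrees with $\phi_1\mu_2(g_1\otimes g_1)$ on cohomology.

\begin{defn}\label{represent}
An analytic minimal model $(H,I,P)$ of $A$ with a cyclic structure $\sigma$ \emph{represents} $\phi$ if there is an analytic form $\xi$ on $H$ such that
\[
\xi N=I^*\phi\qquad\text{and}\qquad\xi\wt\mu=\sigma .
\]
\end{defn}

\subsection{The Darboux lemma}

\begin{lem}\label{darboux}
Let $H$ be a finite dimensional minimal analytic $A_\infty$-algebra, and let $\omega,\omega'\in K(H)$ be such that $\omega_2=\omega_2'$ is nondegenerate.
\begin{enumerate}
\item There is an analytic pre-morphism $f\colon H\to H$ with $f_1=\id$ and $\omega'\wh f=\omega$.
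\item If $\omega\wt\mu=0$ and $\omega'-\omega=v\wt\mu$ for some $v\in K(H)$, then $f$ can be chosen to be a morphism.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Put $\omega^t=\omega+t(\omega'-\omega)$. Lemma \ref{division} gives an analytic family $Y^t$ of degree $0$ with
\begin{equation}\label{eq:moser}
Y_1^t=0,\qquad\omega^t\wt Y^t=\omega-\omega'.
\end{equation}
Let $f^t$ be its flow from Lemma \ref{invflow}(2). Then $\frac d{dt}(\omega^t\wh f^t)=(\omega'-\omega+\omega^t\wt Y^t)\wh f^t=0$, so $f=f^1$ is as required.

(2) We choose $Y^t$ differently. Lemma \ref{division} gives an analytic family $X^t$ of degree $-1$ with $\omega^t\wt X^t=-v$. Put $Y^t=X^t\wt\mu+\mu\wt X^t$, which is analytic and satisfies $\wt Y^t=\wt X^t\wt\mu+\wt\mu\wt X^t$. Since $\mu_1=0$ and $\omega^t\wt\mu=0$, equations \eqref{eq:moser} hold again. Moreover $\wt Y^t$ commutes with $\wt\mu$. Hence $\Delta^t=\wt\mu\wh f^t-\wh f^t\wt\mu$ satisfies $\frac d{dt}\Delta^t=\wt Y^t\Delta^t$ and $\Delta^0=0$. On tensors of bounded length this is a linear differential equation in finite dimensions, so $\Delta^1=0$.
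\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $A$ and $B$ be compact analytic $A_\infty$-algebras which admit analytic minimal models, and let $\phi$ be an analytic right $d$-Calabi--Yau structure on $A$.
\begin{enumerate}
\item There is a $d$-cyclic analytic minimal model $(\mathrm H(A)^\phi,\sigma^\phi)$ representing $\phi$.
\item If $[\psi]_\an=[\phi]_\an$, then any models representing $\psi$ and $\phi$ are related by a cyclic analytic isomorphism.
\item If $g\colon B\to A$ is an analytic quasi-isomorphism, then the same holds for any models representing $g^*\phi$ and $\phi$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $(H,\mu)$ be an analytic minimal model with maps $I,P$. Put $\xi_n=(I^*\phi)_n/n$. By \eqref{eq:lift} we have $\xi\wt\mu N=\bb I^*\phi=0$, so $\xi\wt\mu\in K(H)$. Its bilinear part $\sigma^\phi=(I^*\phi)_1\mu_2$ is nondegenerate. Lemma \ref{darboux}(1) gives an analytic pre-morphism $f$ with $\xi\wt\mu\wh f=\sigma^\phi$, and $f^{-1}$ is analytic by Lemma \ref{invflow}(1).

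Let $\mathrm H(A)^\phi$ be the space $H$ with the structure $\wt\mu^\phi=\wh f^{-1}\wt\mu\wh f$. By \eqref{eq:maj} it is an analytic minimal model of $A$, with maps $I\diamond f$ and $f^{-1}\diamond P$. We have
\[
(\xi\wh f)N=(I\diamond f)^*\phi,\qquad(\xi\wh f)\wt\mu^\phi=\xi\wt\mu\wh f=\sigma^\phi .
\]
In particular $\sigma^\phi\wt\mu^\phi=0$, so this model is cyclic and represents $\phi$.

(2) and (3). Both are cases of the following situation: $g\colon B\to A$ is an analytic quasi-isomorphism, and $[\psi]_\an=[g^*\phi]_\an$. Let $(H,\sigma)$ represent $\phi$ by means of $I,P,\xi$, and let $(H',\sigma')$ represent $\psi$ by means of $I',P',\xi'$. The morphism $e=P\diamond g\diamond I'$ is a quasi-isomorphism of minimal algebras, so it is an analytic isomorphism by Lemma \ref{invflow}(1). Since $I\diamond e\sim_\an g\diamond I'$, Lemma \ref{homotopy} gives an analytic form $\zeta$ on $H'$ with
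\[
e^*I^*\phi-I'^*\psi=\bb(\zeta N).
\]
By \eqref{eq:lift} the form $v=\xi\wh e-\xi'-\zeta\wt\mu'$ lies in $K(H')$, and
\[
v\wt\mu'=\sigma\wh e-\sigma'.
\]
The left side has no bilinear part, because $v_1=0$ and $\mu_1'=0$. Lemma \ref{darboux}(2) now gives an analytic automorphism $f$ of $H'$ with $\sigma\wh e\wh f=\sigma'$. Thus $e\diamond f$ is a cyclic analytic isomorphism.
\end{proof}

This completes the proof of Theorem \ref{intro:main}. The next two remarks match our terminology with that of \cite{vG23}.

\begin{rem}
In \cite{vG23} a morphism $f$ is called cyclic if $\sigma$ pulls back to $\sigma'$ as a bimodule map. This is equivalent to $\sigma\wh f=\sigma'$. In arity $2$ the conditions are the same. For $n\geq3$ place $a_1,\dots,a_n$ on a circle, and for a proper nonempty arc $U$ put $s_U=\pm\sigma(f(a_U),f(a_{U^c}))$, so that $s_{U^c}=-s_U$. Up to sign, the components of the bimodule pullback are $\rho_{ij}=\sum_{i\in U,\,j\notin U}s_U$. We have $2\rho_{ij}=c_i-c_j$ with $c_i=\sum_{U\ni i}s_U$. So all $\rho_{ij}$ vanish if and only if all $\rho_{i+1,i}=\sigma\wh f\tau^i(a_1,\dots,a_n)$ vanish.
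\end{rem}

\begin{rem}\label{compare}
The model constructed in \cite{vG23} represents $\phi$, and so is isomorphic to ours. There $H$ is unital, and inserting the unit gives a contraction $s$ of the complex of analytic forms. That construction takes a closed $2$-form, or equivalently a cocycle $\omega\in K(H)$, such that $(s\omega)N=I^*\phi+\bb(\zeta N)$ with $\zeta$ analytic. It then finds an analytic isomorphism $f$ with $\omega\wh f=\sigma$. With signs normalised as in \cite[Example 4.22]{vG23} we have $(s\omega)\wt\mu=\omega$, so $(s\omega-\zeta\wt\mu)\wh f$ satisfies Definition \ref{represent}.
\end{rem}

\section{Formal classes do not determine the model}\label{sec:ex}

In this section $\ell=\C$. We first describe an invariant of cyclic analytic algebras, and then change it by adding a cocycle which has only divergent primitives.

\subsection{The periodicity operator}

The Hochschild differential and pullback extend $\bb$ and $f^*$ to all forms $\gamma$, with the last input as the distinguished one. They satisfy the standard identities
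\[
(\bb\gamma)(1-\tau)=\gamma(1-\tau)\wt\mu,\qquad(f^*\gamma)(1-\tau)=\gamma(1-\tau)\wh f;
\]
see \cite[\S2.1]{AT22}. Rotations add at most a factor $n$ to the bounds \eqref{eq:maj} in arity $n$, so both operations preserve the space $F$ of analytic forms. Writing $F^\tau$ for the analytic Connes complex, \eqref{eq:prim} and \eqref{eq:lift} give natural exact sequences
\[
0\to K\to(F,\wt\mu)\xrightarrow{\ N\ }F^\tau\to0,\qquad
0\to F^\tau\to(F,\bb)\xrightarrow{1-\tau}K\to0 .
\]
Let $\partial$ and $\delta$ be their connecting maps. Then $S=\delta\partial$ is, up to normalisation, Connes' periodicity operator on $\HC_\lambda^{\an,\bullet}$. If $(H,\sigma)$ represents $\phi$, then $I^*S[\phi]_\an=\delta[\sigma]$, and $I^*$ is invertible by Lemma \ref{homotopy}. Hence \emph{the vanishing of $S[\phi]_\an$ depends only on the cyclic analytic isomorphism class of $(H,\sigma)$}.

\subsection{A cocycle with a divergent primitive}

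Take noncommuting variables $a$ of degree $1$, $x,y,c,r_3$ of degree $0$, and $r_1,r_2$ of degree $-1$. Put $p=axc$, and define a derivation $Q$ of degree $1$ by $Qx=Qy=Qc=0$ and
\[
Qa=pa,\qquad Qr_1=yx-2xy,\qquad Qr_2=(y-2x^2)c,\qquad Qr_3=pr_3+a(y-x).
\]
Then $Qp=p^2$ and $Q^2=0$. So $Q$ is dual to a $7$-dimensional minimal $A_\infty$-algebra $B$ with $\mu_n=0$ for $n>4$. Forms on $B$ are power series without constant term, and $\xi\mapsto\xi\wt\mu$ is $Q$ up to a sign in each degree. In each word length, $\ker N$ is spanned by the graded commutators. As $p^2=\frac12[p,p]$, the form $\beta=pN$ is an analytic cyclic cocycle of cohomological degree $0$.

\begin{lem}\label{phantom}
The class of $\beta$ in $\HC^0_\lambda(B)$ is zero, but $S[\beta]_\an\neq0$.
\end{lem}
\begin{proof}
Put $D\xi=Q\xi-p\xi$. For monomials $m,m'$ in $x,y$ we have
\begin{gather*}
D(r_3mc)=a(y-x)mc,\qquad D(amr_1m'c)=-am(yx-2xy)m'c,\\
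D(amr_2)=-am(y-2x^2)c.
\end{gather*}
Hence for $n\ge0$, modulo the images under $D$ of words of length $n+2$,
\[
ax^{n+1}c\equiv ayx^nc\equiv2^nax^nyc\equiv2^{n+1}ax^{n+2}c .
\]
Summing with weights $2^{n(n+1)/2}$ gives a formal series $\chi$ of degree $0$ with $D\chi=axc$, that is, $Q\chi=p(1+\chi)$. Modulo commutators, $Q\log(1+\chi)=(Q\chi)(1+\chi)^{-1}=p$. This proves the first claim.

The algebra $\C$ is dual to one variable $u$ of degree $1$ with $Qu=u^2$, so $u\mapsto p$ defines an analytic morphism $B\to\C$. On $\C$ we have $u^2=\gamma(1-\tau)$ for $\gamma=\frac12u^2$, and $\bb\gamma(1,1,1)=\pm\gamma(1,1)\neq0$. By naturality, $S[\beta]_\an$ is a nonzero multiple of $[p^3N]_\an$. It therefore suffices to find a functional $T$ on analytic series which vanishes on $K(B)$ and on the image of $Q$, and has $T(p^3)=1$.

For a monomial $m$ in $x,y$, number the positions from $0$. Give a letter in position $i$ the weight $2^{-i}$ if it is $x$ and $4^{-i}$ if it is $y$, and let $\lambda(m)$ be the product of the weights. Then
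\begin{equation}\label{eq:lambda}
\lambda\bigl(m(yx-2xy)m'\bigr)=\lambda\bigl(m(y-2x^2)\bigr)=\lambda\bigl((y-x)m\bigr)=0 .
\end{equation}
Let $T$ take the value $\lambda(m_1)\lambda(m_2)\lambda(m_3)$ on every rotation of a word $am_1c\,am_2c\,am_3c$, and the value $0$ on all other words. A monomial of length $k$ has $\lambda(m)\le2^{-k(k-1)/2}$. So the values of $T$ on the $7^n$ words of length $n$ decay faster than any exponential, and $T$ converges absolutely on analytic series. Rotating a word of degree $3$ produces no sign, so $T$ vanishes on $K(B)$. Clearly $T(p^3)=1$.

By absolute convergence it remains to check $T(Qw)=0$ for a single word $w$. If $w$ contains two or more letters $r_i$, every term of $Qw$ still contains one. If $w$ contains exactly one, the only terms without such a letter come from replacing it by $yx-2xy$, $(y-2x^2)c$ or $a(y-x)$, and their values cancel by \eqref{eq:lambda}. If $w$ contains none, $Q$ inserts $p$ in front of a letter $a$. This contributes only when $w$ is a rotation of some $am_1c\,am_2c$, and then the two insertions have equal values and opposite signs.
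\end{proof}

\subsection{The example}

Let $B^+$ be $B$ with a unit adjoined, and let $A=B^+\oplus(B^+)^\vee$ be its trivial extension by the dual bimodule. This is a unital minimal $A_\infty$-algebra of dimension $16$ with finitely many nonzero products, so it is its own analytic minimal model. The evaluation pairing $\sigma$ is a $0$-cyclic structure on $A$. Let $\phi=\phi_1$ evaluate the second summand on the unit. Unitality gives $\phi\wt\mu=\pm\sigma$, so $\phi$ is an analytic right $0$-Calabi--Yau structure.

Extension by zero is a chain map from Connes' complex of $B$ to that of $B^+$, because the two products of a unit with its neighbours cancel. Pulling back along the projection $A\to B^+$, we may thus regard $\beta$ as a cocycle on $A$. Since $\beta_1=0$, the sum $\psi=\phi+\beta$ is another analytic right $0$-Calabi--Yau structure. This way of twisting a trivial extension is modelled on Keller's deformed Calabi--Yau completions \cite{Kel11}.

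\begin{prop}\label{counter}
The structures $\phi$ and $\psi$ have the same class in $\HC_\lambda^0(A)$, but there is no cyclic analytic isomorphism between models representing them.
\end{prop}
\begin{proof}
The first statement follows from Lemma \ref{phantom}. The restriction of $\psi$ to the subalgebra $B$ is $\beta$, so the same lemma gives $S[\psi]_\an\ne0$.

The projection $E$ of $A$ onto $(B^+)^\vee$ is a derivation with $\sigma\wt E=\sigma$. The form $\iota_E\sigma=\sigma(E\otimes\id)$ is the image of the Hochschild cocycle $E$ under the strict bimodule map $\sigma\colon A\to A^\vee$, so $\bb(\iota_E\sigma)=0$. By Lemma \ref{rotation} we have $(\iota_E\sigma)(1-\tau)=\sigma$. Hence $S[\phi]_\an=\pm\delta[\sigma]=0$, and the two models are not isomorphic.
\end{proof}

By Remark \ref{compare} this applies to the models of \cite{vG23}. The example has $d=0$, and we make no claim about formal classes in the special case $d=3$, $\mathrm H^0(A)\cong\ell$.

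\end{document}
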